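\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}

\begin{document}

\title[A short proof of the recursion for the Poincar\'e polynomial]
{A short proof of the topological recursion for the Poincar\'e
polynomial of the combinatorial moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Mulase--Penkava
recursion for the Poincar\'e polynomials of the space of metric
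ribbon graphs. The differential equation is read off directly from
the operation of cutting one edge at its midpoint. No recursion for
lattice point numbers has to be established or Laplace transformed.
The same cut also produces the initial values.
\end{abstract}

\maketitle

\allowdisplaybreaks

\tableofcontents

\section{Introduction}
\label{sect:intro}

Harer and Zagier \cite{HZ} found the Euler characteristic of the
moduli space $\cM_{g,n}$ by counting cells. For $2g-2+n>0$, the
orbifold $\cM_{g,n}\times\bR_+^n$ has one cell for each connected
ribbon graph $\Gamma$ of genus $g$ whose faces are labeled by
$N=\{1,\dots,n\}$ and whose vertices have valence at least $3$
\cite{Harer}. Mulase and Penkava \cite{MP} refined the alternating
count of these cells by recording the faces $i_\eta$ and $j_\eta$ on
the two sides of each edge $\eta$. Their \emph{Poincar\'e polynomial}
is the finite sum
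\begin{equation}
\label{eq:Poincare}
F_{g,n}(t_1,\dots,t_n)
=\sum_{\Gamma}\frac{(-1)^{e(\Gamma)}}{|\Aut(\Gamma)|}
\prod_{\eta}z(t_{i_\eta},t_{j_\eta}),
\qquad
z(t_i,t_j)=\frac{(t_i+1)(t_j+1)}{2(t_i+t_j)},
\end{equation}
where $e(\Gamma)$ is the number of edges and automorphisms preserve
every face. They showed that these functions obey a recursion of the
kind introduced by Eynard and Orantin \cite{EO}. We write
$t_I=(t_i)_{i\in I}$ for $I\subset N$, and we take all terms of
negative genus to be $0$.

\begin{thm}[{\cite[Theorem~1.1]{MP}}]
\label{thm:main}
If $2g-2+n\ge 2$, then
\begin{multline}
\label{eq:main}
F_{g,n}(t_N)
=-\frac{1}{16}\int_{-1}^{t_1}\Bigg[
\sum_{j=2}^n\frac{t_j}{t^2-t_j^2}
\Bigg(
\frac{(t^2-1)^3}{t^2}\frac{\partial}{\partial t}
F_{g,n-1}(t,t_{N\setminus\{1,j\}})
\\
-\frac{(t_j^2-1)^3}{t_j^2}\frac{\partial}{\partial t_j}
F_{g,n-1}(t_{N\setminus\{1\}})
\Bigg)
+\sum_{j=2}^n\frac{(t^2-1)^2}{t^2}\frac{\partial}{\partial t}
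F_{g,n-1}(t,t_{N\setminus\{1,j\}})
\\
+\frac12\,\frac{(t^2-1)^3}{t^2}
\frac{\partial^2}{\partial u_1\partial u_2}
\Bigg(F_{g-1,n+1}(u_1,u_2,t_{N\setminus\{1\}})
\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N\setminus\{1\}}}^{\mathrm{stable}}
F_{g_1,|I|+1}(u_1,t_I)F_{g_2,|J|+1}(u_2,t_J)
\Bigg)\Bigg|_{u_1=u_2=t}\Bigg]dt,
\end{multline}
where ``stable'' means $2g_1-1+|I|>0$ and $2g_2-1+|J|>0$.
Consequently $F_{0,3}$ and $F_{1,1}$ uniquely determine every
$F_{g,n}$ with $2g-2+n>0$.
\end{thm}

\begin{rem}
We know of two routes to this theorem in the literature.
\begin{enumerate}
\item
The proof in \cite{MP} starts from Norbury's recursion \cite{N} for
the number of ribbon graphs with integer edge lengths, which is
derived in \cite{CMS} by removing an edge and examining six cases.
It then computes the Laplace transform of each sum in that recursion,
keeping track of Heaviside cutoffs and parities. Norbury's recursion
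has since been reproved by a Mirzakhani--McShane identity
\cite{ABCGLW} and extended to non-orientable graphs \cite{CGGO}.
Whichever proof one uses, the transform remains to be done.

\item
If univalent vertices are admitted, the root edge decomposition of
Tutte \cite{T} and Walsh--Lehman \cite{WL} has only two cases. After
a Laplace transform, in which the disc and annulus series must be
solved for and substituted, it gives the differential form of
(\ref{eq:main}) for the generalized Catalan numbers \cite{DMSS,M,MS}.
To deduce Theorem~\ref{thm:main} one must still identify their
generating function with (\ref{eq:Poincare}), for instance by the
resummation of rainbow and ladder diagrams in \cite{ACNP}.
\end{enumerate}
\end{rem}

This suggests a question: \emph{can the two-case argument be applied
directly to the graphs that $F_{g,n}$ counts?} The obstacle is that
removing an edge may create univalent vertices. We therefore
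\emph{cut} the edge and keep its two halves as legs, so that no
valence changes. A single lemma describes all the ways a leg can be
attached to a graph, and it turns the two cases into the two parts of
a differential equation, Theorem~\ref{thm:cut}. Only geometric series
are summed, and the tadpoles that account for three of the six cases
of \cite{CMS} need no separate treatment. Formula (\ref{eq:main}) is
this equation in another coordinate.

Our contribution is this way of organizing the proof, and its
ingredients have precedents. The dichotomy for the root edge is that
of \cite{T,WL}. The stable case of Proposition~\ref{prop:L=F} is
\cite[Theorem~4.1]{MP}, whose short proof we include. Chains of
bivalent vertices are removed in \cite{N,CMS}, and the iteration of
Tutte's move in \cite{BGM} is a related device. Cilia are inserted by
derivatives and divided differences in \cite{BCEG}, for generalized
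Kontsevich graphs. No result of these papers is assumed below.

We proceed in three steps. Section~\ref{sect:combinatorial} expands
$F_{g,n}$ as a sum over dessins, Section~\ref{sect:cut} cuts an edge
of a dessin, and Section~\ref{sect:recursion} changes the coordinate
to obtain Theorem~\ref{thm:main}. As a supplement,
Section~\ref{sect:initial} extracts $F_{1,1}$ and $F_{0,3}$ from the
same equation.

\section{The combinatorial model with legs}
\label{sect:combinatorial}

A \emph{ribbon graph with legs} is a nonempty finite set of
half-edges together with a permutation $\sigma$ and an involution
$\alpha$. The cycles of $\sigma$ are the vertices, the $2$-cycles of
$\alpha$ are the edges, and the fixed points of $\alpha$ are the
\emph{legs}. Legs count toward the valence of a vertex. The faces are
the cycles of $\sigma\alpha$. We write a face as a cyclic word in the
half-edges, legs included, and call the length of the word its
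\emph{perimeter}. Faces are labeled, and an isomorphism is a
bijection of half-edges that respects $\sigma$, $\alpha$ and the
labels.

\begin{Def}
By a \emph{graph} we mean a connected ribbon graph with legs in which
every vertex has valence at least $2$. A graph with $v$ vertices, $e$
edges and $n$ faces has \emph{type} $(g,n)$, where $v-e+n=2-2g$. Its
\emph{weight} is $x_1^{p_1}\cdots x_n^{p_n}$, where $p_i$ is the
perimeter of face $i$. A \emph{dessin} is a graph without legs. We
define a symmetric formal power series by summing over isomorphism
classes:
\begin{equation}
\label{eq:L}
L_{g,n}(x_N)=
\sum_{\substack{G\text{ dessin}\\ \text{of type }(g,n)}}
\frac{x_1^{p_1}\cdots x_n^{p_n}}{|\Aut(G)|}.
\end{equation}
\end{Def}

By connectedness, an automorphism of a graph that fixes one half-edge
is the identity. So a graph with a marked half-edge has no nontrivial
automorphism, and face $i$ of $G$ can be marked in $p_i/|\Aut(G)|$
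inequivalent ways. Thus \emph{the operator
$x_i\,\partial/\partial x_i$ marks a half-edge in face $i$}. We also
note that a graph of type $(g,n)$ with $r$ legs satisfies
\begin{equation}
\label{eq:excess}
\sum_{\text{vertices}}(\text{valence}-2)=2e+r-2v=2(2g-2+n)+r.
\end{equation}

\begin{prop}
\label{prop:L=F}
We have $L_{0,1}=0$ and $L_{0,2}=-\log(1-x_1x_2)$. If $2g-2+n>0$,
then $L_{g,n}$ is a rational function, and
\begin{equation}
\label{eq:t}
L_{g,n}(x_N)=F_{g,n}(t_N)
\qquad\text{for}\qquad x_i=\frac{t_i+1}{t_i-1}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq:excess}) there is no dessin of type $(0,1)$, and a dessin
of type $(0,2)$ is a $p$-gon, whose automorphisms are its $p$
rotations. Hence $L_{0,2}=\sum_{p\ge1}(x_1x_2)^p/p$.

If $2g-2+n>0$, some vertex has valence at least $3$. Erasing the
bivalent vertices leaves one of the graphs $\Gamma$ of
(\ref{eq:Poincare}), with a positive integer length on each edge. The
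dessins that give $\Gamma$ are the orbits of $\Aut(\Gamma)$ on
$\bZ_+^{e(\Gamma)}$, and their automorphism groups are the
stabilizers. Their contribution to (\ref{eq:L}) is therefore
$|\Aut(\Gamma)|^{-1}\prod_\eta\sum_{\ell\ge1}
(x_{i_\eta}x_{j_\eta})^\ell$. This is the term of $\Gamma$ in
(\ref{eq:Poincare}), because
\begin{equation}
\label{eq:edge}
\sum_{\ell\ge1}(x_ix_j)^\ell=\frac{x_ix_j}{1-x_ix_j}=-z(t_i,t_j).
\end{equation}
\end{proof}

\section{Topological recursion for dessins}
\label{sect:cut}

Let $b$ be a leg of a graph that has a vertex of valence at least
$3$. By (\ref{eq:excess}), this assumption excludes only graphs of
type $(0,1)$ with two legs. Walk from $b$ into the graph, passing
through bivalent vertices. By connectedness the walk reaches a vertex
of valence at least $3$, and we stop there, after $\ell\ge0$ edges.
The leg $b$, these $\ell$ edges, and the $\ell$ bivalent vertices
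passed form the \emph{tail} of $b$, of \emph{length} $\ell$
(Figure~\ref{fig:tail}). The face containing $b$ runs out along the
tail and back, so the half-edges of the tail form a subword
\begin{equation}
\label{eq:tail}
h_1\cdots h_\ell\;b\;\bar h_\ell\cdots\bar h_1,
\qquad \bar h_i=\alpha(h_i).
\end{equation}
Let $h$ be the letter that follows this subword.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\draw (-1,0.7)--(0,0)--(-1,-0.7);
\draw[very thick] (0,0)--(5,0);
\foreach \x in {0,2,4} \fill (\x,0) circle (2.5pt);
\node at (-0.35,0.55) {$h$};
\node[above] at (0.5,0) {$h_1$};
\node[above] at (1.55,0) {$\bar h_1$};
\node[above] at (2.5,0) {$h_2$};
\node[above] at (3.55,0) {$\bar h_2$};
\node[above] at (4.55,0) {$b$};
\end{tikzpicture}
\caption{A tail of length $2$.}
\label{fig:tail}
\end{figure}

\begin{lem}
\label{lem:tail}
Deleting the tail is a bijection from such pairs $(G,b)$ to triples
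$(G',h,\ell)$, where $G'$ is a graph of the same type with one leg
fewer, $h$ is any half-edge of $G'$, possibly a leg, and $\ell\ge0$.
The faces of $G$ are those of $G'$ with the word
{\rm(\ref{eq:tail})} inserted just before $h$.
\end{lem}

\begin{proof}
The deletion erases (\ref{eq:tail}) from its face and preserves
connectedness and $v-e$. The only surviving vertex that is affected
loses one half-edge and keeps at least two. So $G'$ is a graph of the
same type. Conversely, given $(G',h,\ell)$, attach a tail of length
$\ell$ at the vertex of $h$, just before $h$ in the cyclic order.
That vertex now has valence at least $3$, so the walk from the new
leg stops exactly there. The two operations are mutually inverse.
\end{proof}

Attaching a leg in a face with variable $x$ thus amounts to marking a
half-edge of that face and adding $2\ell+1$ to its perimeter. On
generating functions this is the operator
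\begin{equation}
\label{eq:nabla}
\nabla_x=\sum_{\ell\ge0}x^{2\ell+1}\cdot x\frac{\partial}{\partial x}
=\frac{x}{1-x^2}\cdot x\frac{\partial}{\partial x}.
\end{equation}
Using the lemma once or twice, we obtain the following.

\begin{cor}
\label{cor:legs}
Among graphs of type $(g,n)$, those with a single leg, lying in face
$i$, have total weight $\nabla_{x_i}L_{g,n}$. Those with exactly two
legs, lying in distinct faces $i$ and $j$, have total weight
$\nabla_{x_i}\nabla_{x_j}L_{g,n}$.
\end{cor}

\begin{thm}
\label{thm:cut}
If $2g-2+n>0$, then
\begin{multline}
\label{eq:cut}
x_1\frac{\partial}{\partial x_1}L_{g,n}(x_N)
=\sum_{j=2}^n\frac{x_1x_j}{1-x_1x_j}\cdot
\frac{\nabla_{x_1}L_{g,n-1}(x_{N\setminus\{j\}})
-\nabla_{x_j}L_{g,n-1}(x_{N\setminus\{1\}})}{x_1-x_j}
\\
+\nabla_{y_1}\nabla_{y_2}\Bigg[
L_{g-1,n+1}(y_1,y_2,x_{N\setminus\{1\}})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N\setminus\{1\}}}
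L_{g_1,|I|+1}(y_1,x_I)L_{g_2,|J|+1}(y_2,x_J)
\Bigg]\Bigg|_{y_1=y_2=x_1},
\end{multline}
with no stability condition on the last sum.
\end{thm}

\begin{proof}
The left-hand side is the total weight of the dessins of type $(g,n)$
with a marked half-edge $a$ in face $1$. Put $b=\alpha(a)$, and
\emph{cut} the edge $\{a,b\}$ by declaring $a$ and $b$ to be legs. No
valence changes, and joining the two legs undoes the cut. In the face
permutation $\sigma\alpha$ the successors of $a$ and $b$ are
exchanged. Hence cutting and joining both act on faces by
\begin{equation}
\label{eq:words}
(A\,a)\,(B\,b)\;\longleftrightarrow\;(A\,a\,B\,b),
\end{equation}
where $A$ and $B$ are possibly empty words.

\medskip
\noindent\emph{Case 1: $b$ lies in face $1$.}
The cut splits face $1$ into a face containing $a$ and a face
containing $b$. Give them the variables $y_1$ and $y_2$, so that
setting $y_1=y_2=x_1$ restores the weight. The quantity $v-e+n$
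increases by $2$. The result is therefore either a graph of type
$(g-1,n+1)$, or an ordered pair of graphs of types $(g_1,|I|+1)$ and
$(g_2,|J|+1)$ containing $a$ and $b$ respectively, with $g_1+g_2=g$
and $I\sqcup J=N\setminus\{1\}$. Joining the legs shows that every
such graph or pair, with one leg in each of the two new faces, occurs
exactly once. By Corollary~\ref{cor:legs} we obtain the second line
of (\ref{eq:cut}).

\medskip
\noindent\emph{Case 2: $b$ lies in face $j\ne1$.}
The cut merges face $1=(A\,a)$ with face $j=(B\,b)$. The result is
connected, since $a$ and $b$ share a face, and $v-e+n$ is unchanged.
So we obtain, exactly once, every graph of type $(g,n-1)$ with two
legs $a,b$ in one face and the other faces labeled by
$N\setminus\{1,j\}$.

Since $(g,n-1)\ne(0,1)$, we may apply Lemma~\ref{lem:tail} to $b$.
It gives a graph $G'$ whose only leg is $a$, a half-edge $h$ in the
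face of $a$, and a length $\ell\ge0$, all arbitrary. Write that face
as $(c_1\cdots c_m)$ with $c_m=a$, and let $h=c_k$. Then
$$
B\,b=c_1\cdots c_{k-1}\,h_1\cdots h_\ell\,b,
\qquad
A\,a=\bar h_\ell\cdots\bar h_1\,c_k\cdots c_m,
$$
so the original perimeters are $p_j=k+\ell$ and $p_1=m+1-k+\ell$.
For fixed $G'$, faces $1$ and $j$ therefore contribute
$$
\sum_{\ell\ge0}\sum_{k=1}^m x_1^{m+1-k+\ell}x_j^{k+\ell}
=\frac{x_1x_j}{1-x_1x_j}\cdot\frac{x_1^m-x_j^m}{x_1-x_j}.
$$
By Corollary~\ref{cor:legs}, the sum over all $G'$ of $x^m$ times the
weight of the other faces is
$\nabla_xL_{g,n-1}(x,x_{N\setminus\{1,j\}})$. Taking $x=x_1$ and
$x=x_j$ gives the $j$-th term in the first line of (\ref{eq:cut}).
\end{proof}

\section{Topological recursion for the Poincar\'e polynomials}
\label{sect:recursion}

It remains to write (\ref{eq:cut}) in the $t$-coordinates. By
Proposition~\ref{prop:L=F} all of its terms are rational functions,
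so the substitution (\ref{eq:t}) is legitimate. For $x=(t+1)/(t-1)$
we have
\begin{equation}
\label{eq:dict1}
x\frac{\partial}{\partial x}=-\frac{t^2-1}{2}\frac{\partial}{\partial t},
\qquad
\frac{x}{1-x^2}=-\frac{t^2-1}{4t},
\qquad
\nabla_x=\frac{(t^2-1)^2}{8t}\frac{\partial}{\partial t},
\end{equation}
and with (\ref{eq:edge}) we get
\begin{equation}
\label{eq:dict2}
\frac{x_1x_j}{(1-x_1x_j)(x_1-x_j)}
=\frac{(t_1^2-1)(t_j^2-1)}{4(t_1^2-t_j^2)},
\qquad
\nabla_{x_1}L_{0,2}(x_1,x_j)=\frac{t_1^2-1}{4t_1}\,z(t_1,t_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2g-2+n\ge2$. In the last sum of (\ref{eq:cut}), the products
containing $L_{0,1}$ vanish. A product containing $L_{0,2}$ has its
other factor of the stable type $(g,n-1)$. There are two of these for
each $j$, and together they contribute
$2\,\nabla_{x_1}L_{0,2}(x_1,x_j)\cdot
\nabla_{x_1}L_{g,n-1}(x_{N\setminus\{j\}})$.

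Now multiply (\ref{eq:cut}) by $-2/(t_1^2-1)$. The left-hand side
becomes $\partial F_{g,n}/\partial t_1$. We read the right-hand side
from (\ref{eq:dict1}) and (\ref{eq:dict2}). The mixed derivatives of
$F_{g-1,n+1}$ and of the stable products have the coefficient
$$
-\frac{1}{32}\,\frac{(t_1^2-1)^3}{t_1^2}.
$$
The coefficient of
$\frac{\partial}{\partial t_j}F_{g,n-1}(t_{N\setminus\{1\}})$ is
$$
\frac{1}{16}\,\frac{t_j}{t_1^2-t_j^2}\,\frac{(t_j^2-1)^3}{t_j^2}.
$$
The coefficient of
$\frac{\partial}{\partial t_1}F_{g,n-1}(t_{N\setminus\{j\}})$,
including the two products with $L_{0,2}$, is
$$
-\frac{(t_1^2-1)^2}{16\,t_1^2}
\left[\frac{t_1(t_j^2-1)}{t_1^2-t_j^2}
+\frac{(t_1+1)(t_j+1)}{t_1+t_j}\right]
=-\frac{(t_1^2-1)^2}{16\,t_1^2}
\left[\frac{t_j(t_1^2-1)}{t_1^2-t_j^2}+1\right],
$$
because $t_j(t_1^2-1)-t_1(t_j^2-1)=(t_1-t_j)(t_1t_j+1)$. These are
the coefficients in (\ref{eq:main}), so its two sides have the same
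$t_1$-derivative.

Both sides vanish at $t_1=-1$: every $\Gamma$ in (\ref{eq:Poincare})
has an edge bordering face $1$, and the factor $z$ of that edge is
zero there. This proves (\ref{eq:main}). Its right-hand side involves
only stable types with a smaller value of $2g-2+n$, so uniqueness
follows by induction from the types $(0,3)$ and $(1,1)$, where this
value is $1$.
\end{proof}

\section{Initial values}
\label{sect:initial}

Theorem~\ref{thm:cut} also covers $2g-2+n=1$, so the initial values
can be found without listing any graphs. For type $(1,1)$ it reads
$$
x\frac{d}{dx}L_{1,1}(x)
=\nabla_{y_1}\nabla_{y_2}L_{0,2}(y_1,y_2)\Big|_{y_1=y_2=x}
=\left(\frac{x}{1-x^2}\right)^4,
$$
and (\ref{eq:dict1}) gives
\begin{equation}
F_{1,1}(t)=-\frac{1}{128}\int_{-1}^t\frac{(s^2-1)^3}{s^4}\,ds
=-\frac{1}{384}\,\frac{(t+1)^4}{t^2}\left(t-4+\frac1t\right).
\end{equation}

For type $(0,3)$, put $f_j(t)=\dfrac{(t^2-1)(t+1)}{t(t+t_j)}$. By
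(\ref{eq:cut}) and (\ref{eq:dict2}), the derivative
$\partial F_{0,3}/\partial t_1$ equals $-(t_2+1)(t_3+1)/16$ times
$$
(t_2-1)\frac{f_3(t_1)-f_3(t_2)}{t_1^2-t_2^2}
+(t_3-1)\frac{f_2(t_1)-f_2(t_3)}{t_1^2-t_3^2}
+\frac{f_2(t_1)f_3(t_1)}{t_1^2-1}
=1-\frac{1}{t_1^2t_2t_3}.
$$
Integration from $t_1=-1$ yields
\begin{equation}
F_{0,3}(t_1,t_2,t_3)
=-\frac{1}{16}(t_1+1)(t_2+1)(t_3+1)\left(1+\frac{1}{t_1t_2t_3}\right).
\end{equation}
Both values agree with those obtained by enumeration in
\cite[Section~6]{MP}.

\end{document}
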